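\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Regularity at one scale and the size of the singular set\\ in a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a suitable weak solution of $u_t+u_{xxxx}+\p_{xx}u_x^2=0$ is smooth wherever $r^{-1}\int u_{xx}^2$ is small on a single parabolic cylinder of radius $r$. Earlier criteria in terms of $u_{xx}$ required smallness at all small scales. It follows that compact parts of the singular set can be covered by $o(1/r)$ cylinders of radius $r$. This lowers the bound on the box-counting dimension from $7/6$ to $1$, which matches the known bound on the Hausdorff dimension. We also show that the singular set at the first blow-up time has box-counting dimension at most $1-\delta$, for a universal $\delta>0$, and that every initial condition in $L^2$ gives rise to a solution for which this holds at all times. The proofs use a cubic energy for the slope $u_x$ and a family of convex entropies for $u$.
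\end{abstract}

\section{Introduction}

This paper concerns the possible singularities of the surface growth model (SGM)
\begin{equation}\label{SGM}
u_t+u_{xxxx}+\p_{xx}u_x^2=0
\end{equation}
on the one-dimensional torus $\T$. Global weak solutions were constructed by Stein \& Winkler \cite{SW}. Bl\"omker \& Romito \cite{BR} found that the theory of \eqref{SGM} runs parallel to that of the three-dimensional Navier--Stokes equations, and it is not known whether smooth solutions can blow up. We study the closed set
\[
S=\{z\in\T\times(0,\infty):\ u\text{ is not }C^\infty\text{ in any neighbourhood of }z\}
\]
and its time slices $S_T=\{x:(x,T)\in S\}$.

O\.za\'nski \& Robinson \cite{OR} developed an analogue of the theory of Caffarelli, Kohn \& Nirenberg \cite{CKN}. They showed that a suitable weak solution is H\"older continuous near $z$ if either
\begin{equation}\label{old}
\frac1{r^2}\int_{Q(z,r)}|u_x|^3\le\eps\ \text{ for one }r,\qquad\text{or}\qquad\limsup_{r\to0}\frac1r\int_{Q(z,r)}u_{xx}^2\le\eps .
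\end{equation}
Burczak, O\.za\'nski \& Seregin \cite{BOS}, using \cite{O}, upgraded the conclusion to smoothness. For compact $K\subset\T\times(0,\infty)$ the two criteria give, respectively,
\[
d_B(S\cap K)\le 7/6\qquad\text{and}\qquad\mathcal P^1(S)=0,
\]
where $d_B$ is the upper box-counting dimension and $\mathcal P^1$ is the one-dimensional parabolic Hausdorff measure. In \cite{OR} it is asked whether the gap between these two bounds can be closed. Later work has treated other scale-invariant quantities, other nonlinearities and forcing; see Wang et al.\ \cite{WHWZ} and Cheng, Li \& Wei \cite{CLW}, who also describe a mixed-norm criterion of Choi \& Yang. To our knowledge $7/6$ has remained the best bound on $d_B(S\cap K)$.

We remove the $\limsup$ from \eqref{old}, which closes the gap, and we go below dimension one for time slices. Let $N(X,r)$ be the least number of parabolic cylinders of radius $r$ needed to cover $X$.

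\begin{theorem}\label{main}
There are universal constants $\eps_0,\delta\in(0,1)$ such that the following statements hold for every suitable weak solution $u$ of the SGM.
\begin{enumerate}
\item[(i)] If
\[
\frac1r\int_{Q^-(z,r)}u_{xx}^2\le\eps_0
\]
for one backward cylinder $Q^-(z,r)$, then $u$ is smooth in a neighbourhood of the closure of $Q^-(z,r/2)$.
\item[(ii)] For every compact $K\subset\T\times(0,\infty)$,
\[
\lim_{r\to0}r\,N(S\cap K,r)=0.
\]
In particular $d_B(S\cap K)\le1$.
\item[(iii)] If $u$ is smooth on $\T\times(T',T)$ for some $T'<T$, then
\[
d_B(S_T)\le1-\delta .
\]
This bound holds for every $T>0$ if $u$ is one of the solutions constructed in \cite{SW,OR}, which exist for all initial conditions in $L^2$ with zero mean.
\end{enumerate}
\end{theorem}

Part (ii) replaces the estimate $N(S\cap K,r)\le Cr^{-5/3}$ of \cite{OR}, and it contains the statement $\mathcal P^1(S)=0$. Part (iii) applies in particular at the first blow-up time. For time slices $\mathcal P^1(S)=0$ says only that $S_T$ has zero length. We are not aware of counterparts of these results for the three-dimensional Navier--Stokes equations. For the stationary equations in five dimensions, a criterion at one scale and the resulting bound on the Minkowski content were recently obtained by Li \& Yu \cite{LY}.

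The difficulty in (i) is that $u_{xx}$ does not see the affine part of $u$. Near a solution $u=kx$ the linearised equation is $w_t+w_{xxxx}+2kw_{xxx}=0$, which was used in \cite{BOS} for $|k|r$ bounded. We need estimates that are uniform as $|k|r\to\infty$, when the nonlinearity cannot be absorbed by the dissipation. The slope $v=u_x$ satisfies
\begin{equation}\label{veq}
v_t+v_{xxxx}+(v^2)_{xxx}=0,
\end{equation}
and the nonlinear term in \eqref{veq} conserves $\int v^3$, as it does in the compacton equations of Rosenau \& Hyman \cite{RH}. We observe that the linear term dissipates $\int v^3$ as long as $v>0$. This gives a subcritical energy estimate exactly where the slope is large. To localise it we choose a rectangle with little dissipation near its sides, a device similar to one used by Tao \cite{Tao} for the Navier--Stokes equations.

Part (iii) uses the fact that $\int f(u)$ decreases for many convex $f$, and that the nonlinearity then contributes a dissipation term $f'''(u)u_x^4$. Exponential functionals of this type appear in \cite{SW,BR}. We combine this with cylinders whose length in time depends on the size of the solution, as in the theory of degenerate parabolic equations \cite{DiB,KL}.

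Section \ref{sec:sws} collects the facts about suitable weak solutions that we need. The cubic energy inequality is proved in Section \ref{sec:cubic}, parts (i) and (ii) in Section \ref{sec:one}, and part (iii) in Section \ref{sec:slices}.

\subsection{Notation}
We regard $u$ as a periodic function on $\R\times(0,\infty)$, and all cylinders in hypotheses are assumed to lie in this set. For $z=(x,t)$ let $B_r(x)=(x-r,x+r)$ and
\[
Q(z,r)=B_r(x)\times(t-r^4,t+r^4),\qquad Q^-(z,r)=B_r(x)\times(t-r^4,t).
\]
We write $B_r$, $Q_r$, $Q_r^-$ when the centre is the origin. Throughout,
\[
v=u_x,\qquad\mu(X)=\int_Xu_{xx}^2 .
\]
Our arguments are local. They are invariant under translations, the addition of constants to $u$, the reflection $x\mapsto-x$, and the scaling $u\mapsto u(\lambda x,\lambda^4t)$, so we often reduce to $z=0$, $r=1$. Constants $C,c$ are universal unless stated otherwise. We fix $\varphi\in C_0^\infty(B_1)$ that is the square of a smooth function, is positive on $[-1/2,1/2]$, and has integral $1$. Note that $(\varphi')^2\le C\varphi$.

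\section{Suitable weak solutions}\label{sec:sws}

We use the definition from \cite{OR}.

\begin{definition}
A function $u$ that belongs to $L^\infty(0,T;L^2(\T))\cap L^2(0,T;H^2(\T))$ for every $T>0$ is a \emph{suitable weak solution} if
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int u\psi=-\int(u_{xx}+u_x^2)\psi''\qquad\text{for all }\psi\in C_0^\infty(\R)
\end{equation}
in the sense of distributions, and
\begin{equation}\label{LEI}
\frac12\int u(t)^2\phi(t)+\int_0^t\!\!\int u_{xx}^2\phi\le\int_0^t\!\!\int\Big(\frac12(\phi_t-\phi_{xxxx})u^2+2u_x^2\phi_{xx}-\frac53u_x^3\phi_x-u_x^2u\phi_{xx}\Big)
\end{equation}
for all nonnegative $\phi\in C_0^\infty(\R\times(0,\infty))$ and almost all $t$.
\end{definition}

Both conditions are preserved when a constant is subtracted from $u$. We take the representative of $u$ that is weakly continuous in time. The following result is \cite[Theorem 1.1(i)]{OR} in the stronger form proved in \cite{BOS}.

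\begin{theorem}\label{known}
There exists $\eps_*>0$ such that if $u$ is a suitable weak solution and $r^{-2}\int_{Q(z,r)}|u_x|^3\le\eps_*$, then $z\notin S$.
\end{theorem}

We also need a standard interior estimate.

\begin{lemma}\label{interior}
If $u$ is a smooth solution on the closure of $Q^-(z,r)$ and $|v|\le M/r$ there, then $r^2|v_x|+r^5|v_t|\le C_M$ on the closure of $Q^-(z,r/2)$.
\end{lemma}
\begin{proof}
Take $r=1$, and let $\chi$ be a cut-off function vanishing near the parabolic boundary. By \eqref{veq},
\[
(\p_t+\p_x^4)(\chi v)=\sum_{j=0}^3\p_x^j(a_jv+b_jv^2),
\]
with smooth $a_j,b_j$ supported in the support of $\chi$. For $j\le3$ and $t\le1$ the operator $\p_x^j\mathrm e^{-t\p_x^4}$ gains half a derivative in the H\"older--Zygmund scale, with norm at most $Ct^{-7/8}$. By Duhamel's formula $v$ gains half a spatial derivative on a smaller cylinder, uniformly in time. Repeating this bounds the spatial derivatives of $v$ up to order four, and \eqref{veq} then bounds $v_t$.
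\end{proof}

The next lemma shows that small dissipation keeps the mean slope almost constant, relative to its size.

\begin{lemma}[Mean slope]\label{slope}
Let $J$ be an interval of length at most $2$, and suppose that $\mu(B_1\times J)\le\eps\le1$. Set $h(t)=\|v_x(t)\|_{L^2(B_1)}$ and $k(t)=\int\varphi v(t)$. Then
\[
\|v(t)-k(t)\|_{L^\infty(B_1)}\le\sqrt2\,h(t)\qquad\text{and}\qquad|k(t)-k(s)|\le C\sqrt\eps\,(1+|k(s)|)\quad(s,t\in\overline J),
\]
the first for almost every $t\in J$.
\end{lemma}
\begin{proof}
The first inequality is the Poincar\'e inequality. Taking $\psi=-\varphi'$ in \eqref{weak} gives
\[
k'=\int\varphi'''v_x-2\int\varphi''vv_x,\qquad\text{so}\qquad|k'|\le Ch(1+|k|+h).
\]
Since $\int_J(h+h^2)\le C\sqrt\eps$, the claim follows from Gronwall's inequality.
\end{proof}

The second criterion in \eqref{old} is due to \cite{OR}. Its proof in the arXiv version of that paper uses an interpolation inequality for periodic functions (compare the remarks in \cite{WHWZ,CLW}). On a general interval that inequality fails for $u=kx$. Affine functions are the central issue for us, so we give a proof that accounts for them.

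\begin{proposition}\label{limsup}
There exists $\eps_1>0$ such that $z\notin S$ whenever $\limsup_{r\to0}r^{-1}\mu(Q(z,r))<\eps_1$. Consequently $\mathcal P^1(S)=0$, and the projections of $S$ onto both coordinate axes are null sets.
\end{proposition}
\begin{proof}
\emph{Step 1.} We show that $0\notin S$ if $\eps:=\int_{Q_1}(u_x^2+u_{xx}^2)$ is sufficiently small.

By \eqref{weak}, $\int\varphi u(t)$ varies by at most $C\sqrt\eps$ over $(-1,1)$. After subtracting a constant we may therefore assume that $\int_{-1}^1\|u\|_{H^2(B_1)}^2\le C\eps$. For $1/2\le\rho\le1$ let $X(\rho)=\esssup_{|t|<\rho^4}\int_{B_\rho}u(t)^2<\infty$. The inequality $\|u\|_{W^{1,3}}^3\le C\|u\|_{L^2}^{5/4}\|u\|_{H^2}^{7/4}$ on $B_\rho$ gives
\begin{equation}\label{GN}
\int_{Q_\rho}(|u|^3+|u_x|^3)\le CX(\rho)^{5/8}\eps^{7/8}.
\end{equation}
For $\rho<\rho'$ use \eqref{LEI} with a cut-off function that equals $1$ on $Q_\rho$ and is supported in $Q_{\rho'}$. This yields
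\[
X(\rho)\le C(\rho'-\rho)^{-4}\big(\eps+X(\rho')^{5/8}\eps^{7/8}\big)\le\tfrac12X(\rho')+C(\rho'-\rho)^{-32/3}\eps .
\]
The usual iteration lemma \cite[Ch.~V, Lemma 3.1]{G} gives $X(1/2)\le C\eps$. The claim follows from \eqref{GN} and Theorem \ref{known}.

\medskip\noindent\emph{Step 2.} We prove the criterion.

Suppose that $\mu(Q(z,r))\le\eps_1r$ for $r\le r_0$, and let $Z(r)=r\big(\fint_{Q(z,r)}v^2\big)^{1/2}$, which is scale invariant. Rescale any $r\le r_0$ to $1$. Lemma \ref{slope} gives
\[
\|v-k(0)\|_{L^2(Q_1)}\le e:=C\sqrt{\eps_1}\,(1+|k(0)|).
\]
Hence $|k(0)|\le Z(1)+e$ and $Z(1/2)\le\frac12|k(0)|+Ce$. For small $\eps_1$ this gives $Z(r/2)\le\frac34Z(r)+C\sqrt{\eps_1}$ for all $r\le r_0$. Thus $Z(2^{-j}r_0)\le C\sqrt{\eps_1}$ for large $j$, and Step 1 applies at that scale.

\medskip\noindent\emph{Step 3.} We deduce the remaining claims.

Let $K\subset S$ be compact and let $V\supset K$ be a bounded open set. Each $z\in K$ is the centre of arbitrarily small cylinders with $\mu(Q(z,r))\ge\eps_1r/2$, so the Vitali Covering Lemma gives $\mathcal P^1(K)\le C\mu(V)$. Hence $K$ has Lebesgue measure zero, and so $\mu(V)$ can be made arbitrarily small. Finally, a cylinder of radius $r\le1$ has projections of length at most $2r$.
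\end{proof}

\section{A cubic energy inequality for the slope}\label{sec:cubic}

We measure the distance from $v$ to its mean $k$ by the remainder in the first-order Taylor expansion of $v^3/3$ at $k$.

\begin{theorem}[Cubic energy inequality]\label{cubic}
Let $u$ be a smooth solution on the closure of $Q_1^-$, with $0\le v\le M$ there. Let
\[
k(t)=\int\varphi v,\qquad H(t)=\frac13\int\varphi\,(v-k)^2(v+2k).
\]
Then
\begin{equation}\label{cubicineq}
H'+\int\varphi\,v\,v_{xx}^2\le C(M+M^2)\int_{B_1}v_x^2 .
\end{equation}
\end{theorem}

\begin{proof}
We have $H=\int\varphi\,(v^3/3-k^2v+2k^3/3)$. The terms of $H'$ that contain $k'$ add up to $-2kk'\int\varphi(v-k)=0$. With $q=v^2-k^2$, equation \eqref{veq} therefore gives
\[
H'=-\int\varphi q\,q_{xxx}-\int\varphi q\,v_{xxxx}.
\]
Since $qq_{xxx}=\p_x\big(\frac12(q^2)_{xx}-\frac32q_x^2\big)$,
\[
-\int\varphi q\,q_{xxx}=\frac12\int\varphi'''q^2-6\int\varphi'v^2v_x^2 .
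\]
For the second term,
\[
-\int\varphi q\,v_{xxxx}=-\int\big(2\varphi vv_{xx}+2\varphi v_x^2+4\varphi'vv_x+\varphi''q\big)v_{xx}.
\]
Integration by parts gives
\begin{align*}
-2\int\varphi v_x^2v_{xx}&=\frac23\int\varphi'v_x^3=-\frac23\int\varphi''vv_x^2-\frac43\int\varphi'vv_xv_{xx},\\
-\int\varphi''qv_{xx}&=\int\varphi'''qv_x+2\int\varphi''vv_x^2 .
\end{align*}
Altogether,
\[
H'+2\int\varphi vv_{xx}^2=-\frac{16}3\int\varphi'vv_xv_{xx}+\int\Big(\frac43\varphi''v-6\varphi'v^2\Big)v_x^2+\int\varphi'''\Big(qv_x+\frac12q^2\Big).
\]
Because $v\ge0$ and $(\varphi')^2\le C\varphi$, the first term on the right is at most $\int\varphi vv_{xx}^2+CM\int_{B_1}v_x^2$. The other terms are bounded using $|q|\le2M|v-k|\le CM\|v_x\|_{L^2(B_1)}$.
\end{proof}

We deduce that a moderate relative oscillation of the slope improves to a small one. The constants do not depend on the size of the slope.

\begin{lemma}[Improvement of oscillation]\label{improve}
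Let $u$ be a smooth solution on the closure of $Q^-(z,\rho)$. Suppose that $\mu(Q^-(z,\rho))\le\eps\rho$ with $\eps\le1$, and that
\[
|v-v(z)|\le\tfrac14\big(|v(z)|+\rho^{-1}\big)\qquad\text{in }Q^-(z,\rho).
\]
Then
\[
|v-v(z)|\le C_1\eps^{1/4}\big(|v(z)|+\rho^{-1}\big)\qquad\text{on the closure of }Q^-(z,\rho/2),
\]
where $C_1$ is a universal constant.
\end{lemma}
\begin{proof}
By scaling and reflection we may take $z=0$, $\rho=1$ and $L:=v(0)\ge0$. Let $h$ and $k$ be as in Lemma \ref{slope}. Since $|k|\le2(1+L)$, that lemma gives
\begin{equation}\label{kvar}
|k(t)-k(0)|\le C\sqrt\eps\,(1+L),\qquad-1\le t\le0 .
\end{equation}
It suffices to show that $|v-k(0)|\le C\eps^{1/4}(1+L)$ in $Q^-_{1/2}$.

\medskip\noindent\emph{Case 1.} $L\le1$.

Here $|v|\le3/2$. By Lemma \ref{interior}, $w=v-k(0)$ is bounded and Lipschitz on the rectangle $Q^-_{1/2}$, with universal constants. If $|w|=m$ at some point of $Q^-_{1/2}$, then $|w|\ge m/2$ on a set of area at least $cm^2$. Lemma \ref{slope} and \eqref{kvar} give $\int_{Q_1^-}w^2\le C\eps$, and so $m^4\le C\eps$.

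\medskip\noindent\emph{Case 2.} $L>1$.

Here $v$ and $k$ take values in $[L/2,3L/2]$, so
\[
\frac L2\int\varphi(v-k)^2\le H\le CLh^2 .
\]
Choose $s\in(-1,-1/2)$ with $h(s)^2\le2\eps$. Integrating \eqref{cubicineq} from $s$ gives $H(t)\le CL^2\eps$ for $t\ge-1/2$, and hence
\begin{equation}\label{L2slope}
\int_{B_{1/2}}(v(t)-k(t))^2\le CL\eps,\qquad-1/2\le t\le0.
\end{equation}
Lemma \ref{interior}, applied on cylinders of radius $1/(2L)$, gives $|v_x|\le CL^2$ in $Q^-_{1/2}$. Suppose that $|v-k(t)|=m$ at a point $(x,t)\in Q^-_{1/2}$. Then $m\le L$, and $|v(t)-k(t)|\ge m/2$ on a subinterval of $B_{1/2}$ of length $cm/L^2$. By \eqref{L2slope}, $m^3/L^2\le CL\eps$, that is, $m\le C\eps^{1/3}L$. Together with \eqref{kvar} this completes the proof.
\end{proof}

\section{Conditional regularity at one scale}\label{sec:one}

\subsection{An a priori estimate on a rectangle}

On a rectangle $\Omega=[a,b]\times[t_0,t_1]$ let
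\[
d(z)=\min\{x-a,\ b-x,\ (t-t_0)^{1/4}\},\qquad z=(x,t).
\]
When $d(z)>0$, let $W(z)\subset\Omega$ be the closure of $Q^-(z,d(z)/2)$.

\begin{proposition}\label{apriori}
There exists $\eps_2>0$ with the following property. Suppose that $u$ is a smooth solution on $\Omega$, and that $\mu(W(z))\le\eps_2d(z)/2$ whenever $d(z)>0$. Then, for all such $z$,
\begin{equation}\label{supbound}
|v(z)|\le2\fint_{W(z)}|v|+\frac1{d(z)} .
\end{equation}
\end{proposition}
\begin{proof}
Choose $\eps_2\le1$ so that $\eta:=C_1\eps_2^{1/4}$ satisfies $(1+\eta)^{256}\le17/16$. Define
\[
\Psi(z)=\max_{z'\in W(z)}\frac{|v(z')-v(z)|}{|v(z)|+2/d(z)}
\]
if $d(z)>0$, and $\Psi(z)=0$ otherwise. Since $v$ is continuous on $\Omega$, so is $\Psi$. Hence $m(t)=\max_{[a,b]\times[t_0,t]}\Psi$ is continuous, and $m(t_0)=0$. We claim that
\begin{equation}\label{boot}
m(t)\le1/4\quad\Longrightarrow\quad m(t)\le1/8 .
\end{equation}

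Suppose that $m(t)\le1/4$. Fix $z\in[a,b]\times[t_0,t]$ with $d:=d(z)>0$, and fix $z'\in W(z)$. Let $z_i=z+\frac i{256}(z'-z)$ for $0\le i\le256$. These points lie in $W(z)$, so $d(z_i)\ge d/2$. Each step moves at most $d/512$ in space and at most $(d/8)^4$ backwards in time. Hence $z_{i+1}$ lies in the closure of $Q^-(z_i,d(z_i)/4)$. Since $\Psi(z_i)\le1/4$, Lemma \ref{improve} applies at $z_i$ with $\rho=d(z_i)/2$, and gives
\[
|v(z_{i+1})-v(z_i)|\le\eta y_i,\qquad y_i:=|v(z_i)|+4/d .
\]
Therefore $y_i\le(1+\eta)^iy_0$, and
\[
|v(z')-v(z)|\le\big((1+\eta)^{256}-1\big)y_0\le\frac{y_0}{16}\le\frac18\Big(|v(z)|+\frac2d\Big).
\]
This proves \eqref{boot}.

By continuity $\Psi\le1/8$ on $\Omega$. Thus $\frac78|v(z)|\le|v(z')|+1/(4d(z))$ for all $z'\in W(z)$, and averaging over $z'$ gives \eqref{supbound}.
\end{proof}

\subsection{Continuation}

The estimate above looks only backwards in time. The local energy inequality carries regularity forwards.

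\begin{lemma}\label{cont}
Let $u$ be a suitable weak solution, $a<b$ and $0<T'<T$. Suppose that $S$ does not meet $[a,b]\times[T',T)$ and contains neither $(a,T)$ nor $(b,T)$. Suppose also that $v$ is bounded on $[a',b']\times[T',T)$ for every $[a',b']\subset(a,b)$. Then $S$ does not meet $[a,b]\times\{T\}$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $u$. Choose a small $\sigma>0$ such that $u$ is smooth on the closed squares of side $4\sigma$ centred at $(a,T)$ and $(b,T)$. Together with Lemma \ref{interior} this shows that $\|u(s)\|_{C^2([a,b])}\le C$ for $s<T$ close to $T$. Take $\zeta\in C_0^\infty(a,b)$ with $\zeta\ge0$ and $\zeta=1$ on $[a+\sigma,b-\sigma]$.

Let $r$ be small. Cutting off in time in \eqref{LEI} gives, for almost all $s\in(T-2r^4,T-r^4)$ and $t\in(T+r^4,T+2r^4)$,
\[
\int_s^t\!\!\int\zeta u_{xx}^2\le\frac12\int\zeta\big(u(s)^2-u(t)^2\big)+Cr^4\le\int\zeta u(s)\big(u(s)-u(t)\big)+Cr^4 .
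\]
Here we used that $u$ is smooth on the support of $\zeta'$ for these times. By \eqref{weak} with $\psi=\zeta u(s)$, the last integral is at most
\[
C\int_s^t\!\!\int_a^b\big(|u_{xx}|+u_x^2\big)\le C\int_s^t\|u\|_{H^2(a,b)}\le Cr^2,
\]
since $\|u_x\|_{L^2}^2\le C\|u\|_{L^2}\|u\|_{H^2}$ and $u\in L^\infty_tL^2_x\cap L^2_tH^2_x$. Thus $r^{-1}\mu(Q((x,T),r))\to0$ for every $x\in(a+\sigma,b-\sigma)$, and Proposition \ref{limsup} shows that $(x,T)\notin S$. The remaining points of $[a,b]\times\{T\}$ lie inside the two squares.
\end{proof}

\subsection{Conditional regularity in terms of $u_{xx}$}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We take $z=0$ and $r=1$, so that $\mu(Q_1^-)\le\eps_0$.

\medskip\noindent\emph{Step 1.} We choose a rectangle.

Consider the functions
\[
m_1(x)=\mathbf 1_{(-1,1)}(x)\int_{-1}^0u_{xx}^2\d t,\qquad m_2(t)=\mathbf 1_{(-1,0)}(t)\int_{-1}^1u_{xx}^2\d x .
\]
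Each has integral at most $\eps_0$. Their Hardy--Littlewood maximal functions $\mathcal Mm_1$ and $\mathcal Mm_2$ are therefore at most $C\eps_0$ outside sets of measure $1/8$. By Proposition \ref{limsup} we can choose $a\in(-1,-3/4)$, $b\in(3/4,1)$ and $t_0\in(-1,-1/2)$ so that
\[
\mathcal Mm_1(a),\ \mathcal Mm_1(b),\ \mathcal Mm_2(t_0)\le C\eps_0
\]
and the lines $x=a$, $x=b$, $t=t_0$ do not meet $S$.

Let $\Omega=[a,b]\times[t_0,0]$, and let $z=(x,t)\in\Omega$ have $d=d(z)>0$. If $d=x-a$, then $W(z)\subset[a,a+2d]\times(-1,0]$, so $\mu(W(z))\le C\eps_0d$. The same holds if $d=b-x$. Otherwise $W(z)\subset B_1\times[t_0,t_0+d^4]$, so $\mu(W(z))\le C\eps_0d^4\le C\eps_0d$. We fix $\eps_0$ so small that $\mu(W(z))\le\eps_2d/2$ in all cases.

\medskip\noindent\emph{Step 2.} We show that $S\cap\Omega=\emptyset$.

If not, the compact set $S\cap\Omega$ has an earliest time $T$, and $T>t_0$. For each $t_1\in(t_0,T)$ the solution is smooth on $[a,b]\times[t_0,t_1]$, so Proposition \ref{apriori} gives
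\[
|v(z)|\le Cd(z)^{-5}\|v\|_{L^1(Q_1^-)}+d(z)^{-1}\qquad\text{for }z\in(a,b)\times(t_0,t_1].
\]
This bound does not depend on $t_1$. Hence Lemma \ref{cont} applies with any $T'\in(t_0,T)$, and shows that $S$ does not meet $[a,b]\times\{T\}$. This is a contradiction. Since $\Omega$ contains the closure of $Q^-_{1/2}$, the proof is complete.
\end{proof}

\subsection{Partial regularity I: box-counting dimension}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For small $r$ take a maximal family of pairwise disjoint cylinders $Q(z_i,r/2)$, $1\le i\le n$, with centres in $S\cap K$. By maximality the cylinders $Q(z_i,r)$ cover $S\cap K$. By part (i), $\mu(Q(z_i,r/2))>\eps_0r/2$ for each $i$. Therefore
\[
r\,N(S\cap K,r)\le rn\le\frac2{\eps_0}\,\mu(V_r),\qquad V_r:=\bigcup_{z\in S\cap K}Q(z,r).
\]
As $r\to0$ the sets $V_r$ decrease to the compact set $S\cap K$, which has Lebesgue measure zero. Hence $\mu(V_r)\to0$. For $r\le1$ a cylinder of radius $r$ lies in a square of side $2r$, and so $d_B(S\cap K)\le1$.
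\end{proof}

The proof also shows that the Euclidean $r$-neighbourhood of $S\cap K$ has area $o(r)$. In other words, $S\cap K$ has zero one-dimensional Minkowski content.

\section{Entropies and the singular set at a fixed time}\label{sec:slices}

\subsection{Entropy inequalities}

We call $f\in C^4(\R)$ an \emph{entropy} if $f''$ and $f'''$ are bounded, $f''\ge0$ and $|f''''|\le f'''$. For $w\in H^2(\T)$ and $\zeta\in C_0^\infty(\R)$ with $\zeta\ge0$ let
\begin{align*}
\mathcal D[w]&=\int\zeta\Big(f''w_{xx}^2+\frac13(2f'''-f'''')w_x^4\Big)\ge0,\\
\mathcal R[w]&=\int\Big(\frac13\zeta'(5f''-f''')w_x^3+(2\zeta'f''w_x+\zeta''f')w_{xx}+\zeta''f'w_x^2\Big),
\end{align*}
where the derivatives of $f$ are evaluated at $w$. Expanding $(\zeta f'(w))_{xx}$ and integrating the term $\zeta(f''+f''')w_x^2w_{xx}$ by parts gives
\begin{equation}\label{entid}
\int(\zeta f'(w))_{xx}\,(w_{xx}+w_x^2)=\mathcal D[w]+\mathcal R[w].
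\end{equation}

\begin{definition}
A suitable weak solution \emph{satisfies the entropy inequalities} on a time interval $J$ if, for every entropy $f$ and every nonnegative $\zeta\in C_0^\infty(\R)$,
\begin{equation}\label{ent}
\int\zeta f(u(t))+\int_s^t\mathcal D[u]\le\int\zeta f(u(s))-\int_s^t\mathcal R[u]
\end{equation}
for almost all $s<t$ in $J$.
\end{definition}

For $f(u)=u^2/2$ this is the local energy inequality.

\begin{lemma}\label{entexist}
A solution that is smooth on $\T\times J$ satisfies the entropy inequalities on $J$. The solutions constructed in \cite{SW,OR} satisfy them for all positive times.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{entid}, with equality in \eqref{ent}.

The construction, as described in \cite[Section 2]{OR}, uses the implicit Euler scheme
\[
\int_\T\frac{u_j-u_{j-1}}\tau\,\psi=-\int_\T\big(\p_{xx}u_j+(\p_xu_j)^2\big)\psi_{xx},\qquad\psi\in H^2(\T).
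\]
On bounded time intervals the piecewise constant interpolants $\overline u^\tau$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^2_x$, and they converge to $u$ in $L^2_tW^{1,\infty}_x$ along a sequence $\tau\to0$. Take for $\psi$ the periodisation of $\zeta f'(u_j)$. The convexity of $f$ and \eqref{entid} give
\[
\int\zeta f(u_j)+\tau\mathcal D[u_j]\le\int\zeta f(u_{j-1})-\tau\mathcal R[u_j].
\]
We sum in $j$ and let $\tau\to0$. By interpolation $\overline u^\tau$ and $\overline u^\tau_x$ are bounded in $L^{10/3}_{x,t}$, so they converge strongly in $L^3_{x,t}$. Also $\overline u^\tau_{xx}$ converges weakly in $L^2_{x,t}$. Hence the term with $\mathcal R$ converges. Along a subsequence $\overline u^\tau(t)\to u(t)$ in $W^{1,\infty}$ for almost every $t$, which deals with the end terms. The term with $\mathcal D$ is lower semicontinuous, by the weak convergence of $f''(\overline u^\tau)^{1/2}\overline u^\tau_{xx}$ and by Fatou's Lemma.
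\end{proof}

For the rest of this section $u$ satisfies the entropy inequalities on an interval $(T',T)$, and $0<r^4<T-T'$.

\subsection{An estimate on shortened cylinders}

An oscillation of size $D\ge1$ at scale $r$ evolves on the time scale $r^4/D$. Accordingly we set
\[
P(x,r,D)=B_r(x)\times(T-r^4/D,T),\qquad U(\xi,s)=\frac{u(x+r\xi,\,T+r^4s/D)-c_0}D,
\]
where the constant $c_0$ is chosen so that $\int\varphi\,U(\cdot,0)=0$. With $\nu=1/D\le1$ we have
\begin{equation}\label{Ueq}
U_s+\nu U_{\xi\xi\xi\xi}+\p_{\xi\xi}U_\xi^2=0,\qquad A:=\int_{Q_1^-}U_\xi^2=\frac1{Dr^3}\int_{P(x,r,D)}u_x^2 .
\end{equation}

\begin{lemma}\label{cacc}
If $A\le1$ then
\[
\esssup_{-1/2<s<0}\int_{B_{1/2}}U^2+\int_{-1/2}^0\int_{B_{1/2}}\Big(\nu U_{\xi\xi}^2+\frac{U_\xi^4}{1+U^2}\Big)\le CA,
\]
where $C$ does not depend on $D$.
\end{lemma}
\begin{proof}
By \eqref{Ueq}, $\big|\frac{\mathrm d}{\mathrm ds}\int\varphi U\big|\le C\int_{B_1}(|U_\xi|+U_\xi^2)$, so $|\int\varphi U|\le C\sqrt A$ on $[-1,0]$. Hence the function
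\[
p(s):=\|U(s)\|_{L^\infty(B_1)}^2+\|U_\xi(s)\|_{L^2(B_1)}^2\qquad\text{satisfies}\qquad\int_{-1}^0p\le CA.
\]
Define $g$ and $F$ by
\[
g(y)=1+\int_{-\infty}^y(1+\sigma^2)^{-7/12}\d\sigma,\qquad F''=g,\quad F(0)=F'(0)=0 .
\]
Then $1\le g\le C$ and $|g''|\le g'\le1$. Since $D\ge1$, the function $f(u)=D^2F((u-c_0)/D)$ is an entropy. Take $\chi\in C_0^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$, and let $\zeta=\chi^{16}$. Set
\[
X(s)=\int\zeta F(U),\qquad G=\zeta\Big(\nu U_{\xi\xi}^2+\frac13g'(U)U_\xi^4\Big).
\]
Note that $X$ is comparable to $\int\zeta U^2$. In the new variables \eqref{ent} gives, for almost all $s_1<s$,
\[
X(s)+\int_{s_1}^s\!\int G\le X(s_1)+C\int_{s_1}^s\!\int\Big(\nu\chi^{14}(|U|+|U_\xi|)|U_{\xi\xi}|+\chi^{15}|U_\xi|^3+\chi^{14}|U|U_\xi^2\Big).
\]
The right-hand side is finite, and so $G$ is integrable on these intervals.

We estimate the integrand on the right by Young's inequality, with a small $\eta>0$. The first term is at most $\eta G+C_\eta(U^2+U_\xi^2)$. Where $|U|\le1$, the other two are at most $\eta G+C_\eta U_\xi^2$. Where $|U|>1$, they are at most
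\[
\eta G+C_\eta\chi^{12}\big(g'(U)^{-3}+U^2g'(U)^{-1}\big)\le\eta G+C_\eta\chi^{12}|U|^{7/2}.
\]
Moreover,
\[
\int\chi^{12}|U|^{7/2}\le\|U\|_{L^\infty(B_1)}^2\int(\zeta U^2)^{3/4}\le Cp\,X^{3/4}.
\]
Fixing $\eta$ small, we obtain
\[
X(s)+\frac12\int_{s_1}^s\!\int G\le X(s_1)+C\int_{s_1}^sp\,(1+X).
\]
Choose $s_1\in(-1,-1/2)$ with $X(s_1)\le Cp(s_1)\le CA$. The lemma follows from Gronwall's inequality and the bound $g'(U)\ge(1+U^2)^{-1}$.
\end{proof}

\subsection{The covering step}

Let $\kappa\in(0,1]$ be a small universal constant. We say that a triple $(x,r,D)$ with $D\ge1$ is \emph{controlled} if
\[
\int_{P(x,r,D)}u_x^2\le\kappa Dr^3,
\]
and we call $[x-r/4,x+r/4]$ its \emph{core}. If $(x,r,1)$ is controlled, then Lemma \ref{cacc} gives $\mu(Q^-((x,T),r/2))\le C\kappa r$. We fix $\kappa$ so that $C\kappa\le\eps_0/2$. Theorem \ref{main}(i) then shows that
\begin{equation}\label{discard}
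\text{the core of a controlled triple with }D=1\text{ does not meet }S_T .
\end{equation}

\begin{lemma}\label{step}
There is a universal integer $n_1\ge2$ with the following property. For each controlled triple $(x,r,D)$ there exist $n\in\{2,\dots,n_1\}$ and controlled triples $(x_i,2^{-n}r,D_i)$, $1\le i\le2^n$, whose cores cover the core of $(x,r,D)$, such that
\[
\sum_{i:\,D_i>1}D_i\,2^{-n}r\le\tfrac12Dr .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We estimate $U_\xi$ near the final time.

For $l\ge1$ let $\Sigma_l=B_{1/2}\times(-16^{-l},-16^{-l-1})$, and let $a_l^2=\int_{\Sigma_l}U_\xi^4/(1+U^2)$. Lemma \ref{cacc} gives $\sum_la_l^2\le C$ and $\int_{\Sigma_l}(1+U^2)\le C\,16^{-l}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{shell}
\int_{\Sigma_l}U_\xi^2\le C\,4^{-l}a_l .
\end{equation}

\medskip\noindent\emph{Step 2.} We define the triples for a given $n\ge2$.

Let $\rho=2^{-n}$. Divide the core into $2^n$ equal intervals, with centres $x_i=x+r\xi_i$. The intervals $B_\rho(\xi_i)$ lie in $B_{1/2}$, and no point belongs to more than five of them. Set
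\[
\Lambda_j=16^j\max\{1,D/4\},\qquad j\ge0,
\]
and let $D_i$ be the least $\Lambda_j$ for which $(x_i,\rho r,\Lambda_j)$ is controlled. It exists because $u_x$ is locally square integrable.

If $\Lambda_0>1$ then $\Lambda_0=D/4$. Hence the indices with $D_i=\Lambda_0>1$ contribute at most $Dr/4$ to the sum in the statement.

If $D_i=\Lambda_{j+1}$, then $(x_i,\rho r,\Lambda_j)$ is not controlled. In the variable $s$, the corresponding cylinder has length $\rho^4D/\Lambda_j\le16^{1-n-j}$. Therefore
\[
\int_{-16^{1-n-j}}^0\int_{B_\rho(\xi_i)}U_\xi^2>\kappa\,\frac{\Lambda_j}D\,\rho^3=\frac\kappa{16}\,\frac{D_i}D\,\rho^3 .
\]
Summing over $i$ and $j$ and using \eqref{shell}, we get
\[
\sum_{i:\,D_i>\Lambda_0}\frac{D_i}D\,\rho\le C\,4^n\sum_{j\ge0}\ \sum_{l\ge n+j-1}4^{-l}a_l\le C\sum_{m\ge0}(m+1)4^{-m}a_{n-1+m}=:\beta_n .
\]

\medskip\noindent\emph{Step 3.} We choose $n$.

By Young's inequality for convolutions, $\sum_{n\ge2}\beta_n^2\le C\sum_la_l^2\le C$. So there is a universal $n_1$ such that $\beta_n\le1/4$ for some $n\in\{2,\dots,n_1\}$. For this $n$ the indices with $D_i>\Lambda_0$ also contribute at most $Dr/4$.
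\end{proof}

\subsection{Partial regularity II: time slices}

In view of Lemma \ref{entexist}, the next result proves Theorem \ref{main}(iii).

\begin{theorem}
Let $\delta=1/n_1$. If a suitable weak solution $u$ satisfies the entropy inequalities on $(T',T)$, then for all small $\varrho>0$ the set $S_T$ can be covered by $C_0\varrho^{-(1-\delta)}$ intervals of length $\varrho$. Here $C_0$ depends on $u$, $T'$ and $T$. In particular $d_B(S_T)\le1-\delta$.
\end{theorem}
\begin{proof}
Fix $r_0$ with $r_0^4<T-T'$. If $D_0$ is large, then one period can be covered by the cores of finitely many controlled triples $(x,r_0,D_0)$. Give each triple $(x,r,D)$ the weight $Dr^{1-\delta}$, and let $w_0$ be the total weight of this initial family.

Let $\varrho<r_0$. Whenever the family contains a triple with $r>\varrho$, replace it by those triples from Lemma \ref{step} that have $D_i>1$. By \eqref{discard} the cores still cover $S_T$. The total weight does not increase, since
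\[
\sum_{i:\,D_i>1}D_i(2^{-n}r)^{1-\delta}\le2^{n\delta}\cdot\tfrac12Dr^{1-\delta}\le Dr^{1-\delta}.
\]
After finitely many steps every triple has $2^{-n_1}\varrho<r\le\varrho$, and so has weight at least $(2^{-n_1}\varrho)^{1-\delta}$. There are therefore at most $2^{n_1}w_0\,\varrho^{-(1-\delta)}$ triples, and each core has length less than $\varrho$.
\end{proof}

\section{Conclusion and further discussion}

For all suitable weak solutions of the SGM, smallness of the dissipation on a single cylinder implies smoothness. As a result the box-counting and Hausdorff estimates for the singular set now agree, in the parabolic as well as the Euclidean metric. At the first blow-up time the singular set has dimension strictly less than one.

We have not decided whether $S$ is empty, and we have not shown that the whole space-time singular set has dimension less than one. The cubic energy is dissipated only where $u_x$ has a fixed sign, so it gives no control near a sharp minimum of $u$ such as that of the stationary solution $\log\cosh(kx)$. The gain in Lemma \ref{step} comes from choosing one favourable time layer below a fixed time $T$, and we do not know how to obtain it for all times at once.

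Two smaller questions also remain. The constant $\delta$ that our proof provides is very small, and we have not tried to compute it. We also do not know whether every suitable weak solution satisfies the entropy inequalities. If so, Theorem \ref{main}(iii) would hold at all times for all such solutions.

\begin{thebibliography}{99}
\bibitem{BR} D. Bl\"omker and M. Romito, Regularity and blow up in a surface growth model, \emph{Dyn. Partial Differ. Equ.} 6 (2009), 227--252.
\bibitem{BOS} J. Burczak, W. S. O\.za\'nski and G. Seregin, On regularity properties of a surface growth model, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021); arXiv:2004.05216.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{CLW} Y. Cheng, Z. Li and X. Wei, Regularity criteria for the surface growth model with a forcing term, arXiv:2603.12714.
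\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{KL} J. Kinnunen and J. L. Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, \emph{Duke Math. J.} 102 (2000), 253--271.
\bibitem{LY} S. Li and J. Yu, Single-scale regularity from Dirichlet energy for the five-dimensional stationary Navier--Stokes equations, arXiv:2611.09289.
\bibitem{O} W. S. O\.za\'nski, A sufficient integral condition for local regularity of solutions to the surface growth model, \emph{J. Funct. Anal.} 276 (2019); arXiv:1803.08913.
\bibitem{OR} W. S. O\.za\'nski and J. C. Robinson, Partial regularity for a surface growth model, \emph{SIAM J. Math. Anal.} 51 (2019), 228--255; arXiv:1710.07625.
\bibitem{RH} P. Rosenau and J. M. Hyman, Compactons: solitons with finite wavelength, \emph{Phys. Rev. Lett.} 70 (1993), 564--567.
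\bibitem{SW} O. Stein and M. Winkler, Amorphous molecular beam epitaxy: global solutions and absorbing sets, \emph{European J. Appl. Math.} 16 (2005), 767--798.
\bibitem{Tao} T. Tao, Localisation and compactness properties of the Navier--Stokes global regularity problem, \emph{Anal. PDE} 6 (2013), 25--107.
\bibitem{WHWZ} Y. Wang, Y. Huang, G. Wu and D. Zhou, Partial regularity of suitable weak solutions of the model arising in amorphous molecular beam epitaxy, arXiv:2204.13823.
\end{thebibliography}
\end{document}
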